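\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Degree-Free and Optimal Bounds in Kronecker's Theorem on the Splitting of Polynomials, with an Application to $p$-Curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integer polynomial that splits into linear factors modulo almost all primes splits over $\Q$. We show that it suffices to test the primes up to $(31\log H+3000)^8$, where $H$ bounds the coefficients, whatever the degree $n$ may be. The proof combines a new elementary theorem on polynomials of large degree with the recent zero-free half-plane for Dedekind zeta functions. Without using that half-plane, we find the optimal bound whenever $n/\log H\to\infty$: it is $(2+o(1))\log H$. For $n\le\log H$ no bound linear in $\log H$ holds. We also obtain a polynomial bound for the number of $p$-curvatures needed to decide whether a first-order differential equation has algebraic solutions. The previous bound, due to F\"urnsinn and Pannier, was exponential.
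\end{abstract}

\section{Introduction}\label{sec:intro}

A function is \emph{algebraic} if it is a root of a non-zero polynomial with coefficients in $\mathbb C(x)$. Grothendieck's $p$-curvature conjecture predicts that algebraicity of the solutions of a linear differential equation over $\Q(x)$ can be read off from its reductions modulo primes. For the equation
\begin{equation}\label{eq:deq}
y'(x)=u(x)y(x),\qquad u(x)\in\Q(x),
\end{equation}
it says that the solutions are algebraic exactly when the \emph{$p$-curvature} $u^p+u^{(p-1)}\bmod p$ vanishes for all but finitely many $p$. Honda \cite{Hon81} deduced this case from the following theorem \cite{Kro80}.

\begin{thm}[Kronecker]\label{thm:Kronecker}
An irreducible polynomial over $\Q$ with a root modulo all but finitely many primes has degree one.
\end{thm}

Let $R(w)=r_nw^n+\dots+r_0\in\Z[w]$, with $r_n\neq0$. Its \emph{height} is $\max_i|r_i|$. We say that $R$ \emph{splits} over $\Q$, or modulo $p$, if it is a product of polynomials of degree at most one over $\Q$, or over $\F_p$. Repeated factors are allowed. If $R$ splits over $\Q$, it splits modulo every prime. Kronecker's Theorem gives the converse, and one would like to know how many primes have to be tested.

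F\"urnsinn and Pannier \cite[Thm.~1.2]{FP25} answered this by making explicit an argument of D.~V. and G.~V. Chudnovsky \cite{CC85}. Let $B$ bound the moduli of the roots of $R$, let $R_0$ be its square-free part, and put
\[
\Delta_R\coloneqq\res(R_0,R_0'),\qquad \delta\coloneqq\prod_{p\mid\Delta_R}p^{1/(p-1)}.
\]
They show that the primes $p\nmid r_n$ below a bound of size about $97\,Br_n^6\delta^6$ suffice. This is exponential in the bit size of the coefficients.

Analytic number theory has since supplied a new tool. Call $\kappa\ge2$ \emph{admissible} if no Dedekind zeta function has a zero with $\re s>1-1/\kappa$. The Generalized Riemann Hypothesis (GRH) says that $2$ is admissible. Following OpenAI's work on Dirichlet $L$-functions \cite{Ope26}, Cureton and Thorner \cite{CT26} proved that $32$ is admissible. Liu \cite[Main theorem]{Liu26} proved that $\zeta_K(s)\ne0$ for $\re s>0.87489$ and every number field $K$, so $8$ is admissible. These results are recent preprints, and we keep $\kappa$ as a parameter.

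They give bounds for non-split primes in terms of the discriminant of a number field; see \cite{FSW26} and Section~\ref{sec:other}. Expressed in the height and the degree of $R$, such bounds grow with the degree, even under GRH. Our first result removes the degree altogether.

\begin{thm}\label{thm:free}
Let $\kappa$ be admissible, for instance $\kappa=8$. Let $R\in\Z[w]$ have height at most $H$, leading coefficient $r_n$ and arbitrary degree. Then $R$ splits over $\Q$ if and only if it splits modulo every prime $p\nmid r_n$ with
\[
p\le\sigma\coloneqq(31\log H+3000)^\kappa .
\]
\end{thm}

Next we ask for the best possible bound. Let $\sigma(n,H)$ be the least $X\geq0$ with the following property: every primitive $R\in\Z[w]$ of degree $n$ and height at most $H$, with $R(0)\ne0$, that splits modulo all primes $p\le X$ splits over $\Q$.

\begin{thm}\label{thm:sharp}
\begin{enumerate}[(1)]
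\item For every $\varepsilon>0$ there is a $C$ such that, for all $H\ge C$ and $n\ge C\log H$,
\[
(2-\varepsilon)\log H\le\sigma(n,H)\le(2+\varepsilon)\log H .
\]
\item If $H$ is sufficiently large and $2\le n\le\log H$, then $\sigma(n,H)\ge\frac15\log H\log\log H$.
\end{enumerate}
\end{thm}

Thus the constant $2$ is optimal, and so is the range of degrees in (1), up to the value of $C$. Both theorems rest on the following estimate, which is the main contribution of this paper.

\begin{thm}\label{thm:key}
Let $X\ge2$ be an integer. Let $R\in\Z[w]$ have degree $n\ge X^8$, height at most $H$, leading coefficient $r_n$, and $R(0)\ne0$. Let $S$ be the set of primes $p\le X$, $p\nmid r_n$, modulo which $R$ splits. Then
\[
\sum_{p\in S}\log p\le\log H+10\sqrt{X\log X}.
\]
\end{thm}

The polynomial $w^n-\prod_{p\le X}p$ shows that the term $\log H$ cannot be improved. In particular, for monic polynomials with $R(0)\neq0$ and degree at least $(2\log H)^8$, the optimal bound is $(1+o(1))\log H$. The exponent $8$ in Theorem~\ref{thm:key} is unrelated to $\kappa$.

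For a direct comparison we also improve the bound of \cite{FP25} in its own parameters.

\begin{thm}\label{thm:binom}
Let $R\in\Z[w]$ be primitive with $r_n>0$, and let $B\ge1$ and $\delta$ be as above. Then $R$ splits over $\Q$ if and only if it splits modulo every prime $p\nmid r_n$ with $p<30\,Br_n\delta^2$.
\end{thm}

Theorems~\ref{thm:sharp}, \ref{thm:key} and \ref{thm:binom} do not use any zero-free half-plane. For differential equations we obtain the following.

\begin{thm}\label{thm:pcurv}
Let $\kappa$ be admissible. Let $a,b\in\Z[x]$ have height at most $H$, with $b$ square-free and $\deg a<\deg b=n$. Put $\Delta_b\coloneqq|\res(b,b')|$ and $\ell\coloneqq\log((n+1)H)$. The solutions of $y'=(a/b)y$ are algebraic if and only if the $p$-curvature vanishes for all primes $p\nmid\Delta_b$ with
\[
p\le\sigma\coloneqq\max\{132\,n\ell,\ (60\ell+3000)^\kappa\}.
\]
\end{thm}

With $\kappa=8$ this bound is optimal up to a constant factor when $(\log H)^7\le n\le H$; see Proposition~\ref{prop:lower}.

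We do not determine the order of $\sigma(n,H)$ for $n\le\log H$, where one expects $(\log H)^{1+o(1)}$. The case $R=w^2\pm q$, with $q$ prime, contains the problem of the least quadratic non-residue modulo $q$. So a smaller exponent in Theorem~\ref{thm:free} would give the same exponent for that problem, where no exponent below $2$ is known even under GRH.

\paragraph{Structure of the Paper.}
Section~\ref{sec:reform} collects known facts and reduces Theorem~\ref{thm:pcurv} to an estimate for irreducible polynomials. In Section~\ref{sec:other} we discuss earlier methods and adapt two of them, proving that estimate and Theorem~\ref{thm:binom}. Section~\ref{sec:large} contains the proof of Theorem~\ref{thm:key}. Theorems~\ref{thm:free} and~\ref{thm:sharp} are deduced in Section~\ref{sec:bounds}. Section~\ref{sec:algo} treats the resulting algorithm.

\section{Reformulations of the Problem}\label{sec:reform}

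We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms of the coefficient vector of a Laurent polynomial, and $[w^N]g$ for the coefficient of $w^N$ in $g$. For $\theta(t)\coloneqq\sum_{p\le t}\log p$ we have \cite[Thms.~4 and~9]{RS62}
\begin{equation}\label{eq:RS}
\theta(t)<1.02\,t\quad(t>0),\qquad |\theta(t)-t|<\frac t{2\log t}\quad(t\ge563).
\end{equation}

The Mahler measure $M$ is multiplicative, and it is at least the absolute value of the leading coefficient. If $R\in\Z[w]$ has degree $n$ and height at most $H$, and $F$ divides $R$ in $\Z[w]$, then
\begin{equation}\label{eq:Landau}
M(F)\le M(R)\le\|R\|_2\le\sqrt{n+1}\,H .
\end{equation}
Let $F\in\Z[w]$ be primitive and irreducible of degree $d\ge2$, and let $K\coloneqq\Q[w]/(F)$. Write $D_K$ for the absolute discriminant of $K$ and $\rd_K\coloneqq D_K^{1/d}$. The discriminant of $F$ is that of an order of $K$ \cite{BM72}, and $|\disc F|\le d^dM(F)^{2d-2}$ \cite{Mah64}. Hence
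\begin{equation}\label{eq:Mahler}
\log\rd_K\le\tfrac1d\log|\disc F|\le\cL(F)\coloneqq\log d+2\log M(F).
\end{equation}

The next lemma is classical. Using such divisibilities to bound heights from below is the method of Bombieri and Zannier \cite{BZ01}.

\begin{lem}\label{lem:disc}
Let $F$ be as above. Suppose that the associated binary form of degree $d$ has $z$ distinct zeros in $\mathbb P^1(\overline{\F}_p)$. Then $v_p(\disc F)\ge d-z$. In particular, if $F$ splits modulo all primes $p\le Y$, then
\begin{equation}\label{eq:disc}
\Bigl(1-\frac{Y+1}d\Bigr)\theta(Y)\le\cL(F).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal O$ be the ring of integers of a sufficiently large unramified extension of $\Q_p$. After a substitution in $\mathrm{SL}_2(\mathcal O)$, which changes neither $z$ nor the discriminant, the leading coefficient of $F$ is a unit. Up to a unit, $\disc F$ is then the determinant of multiplication by $F'$ on $\mathcal O[w]/(F)$. Modulo $p$ this map has a kernel of dimension $\deg\gcd(\bar F,\bar F')\ge d-z$, which gives the first claim. If $F$ splits modulo $p$, then $z\le p+1$. So \eqref{eq:disc} follows from \eqref{eq:Mahler}.
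\end{proof}

We now turn to \eqref{eq:deq}. Its solutions can only be algebraic if $u=a/b$ with $b$ square-free and $\deg a<\deg b$. In that case Honda's argument gives the following dictionary; see \cite{Hon81} and \cite[\S2]{FP25}.

\begin{prop}\label{prop:Honda}
Let $a,b$ be as in Theorem~\ref{thm:pcurv} and put $R(w)\coloneqq\res_x(b,a-wb')$. Then $R$ has degree $n$ and leading coefficient $\pm\Delta_b$, and its roots are the residues $a(\beta)/b'(\beta)$ at the roots $\beta$ of $b$. The solutions of $y'=(a/b)y$ are algebraic if and only if $R$ splits over $\Q$. For $p\nmid\Delta_b$, the $p$-curvature vanishes if and only if $R$ splits modulo $p$.
\end{prop}

The height of this resultant is large, but its roots lie in fields of small root discriminant. Proposition~\ref{prop:analytic} below lets us use this.

\begin{proof}[Proof of Theorem~\ref{thm:pcurv}, assuming Proposition~\ref{prop:analytic}]
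By Proposition~\ref{prop:Honda} we must show that $R$ cannot have an irreducible factor $F$ of degree at least $2$ if it splits modulo all $p\le\sigma$, $p\nmid\Delta_b$. Suppose it has one, so that $n\ge2$. The field $K$ defined by $F$ embeds in $\Q(\beta)$ for a root $\beta$ of $b$. By \eqref{eq:Landau} and \eqref{eq:Mahler},
\[
\log\rd_K\le\log\rd_{\Q(\beta)}\le\log n+2\log M(b)\le2\ell .
\]
Hadamard's inequality for the Sylvester matrix gives
\[
\Delta_b\le M(R)\le\max_{|w|=1}|R(w)|\le(\sqrt{n+1}\,H)^{n-1}(\sqrt n\,(n+1)H)^n\le e^{2n\ell}.
\]
Hence $\cL(F)\le\log n+4n\ell\le4.5\,n\ell$. Proposition~\ref{prop:analytic} with $X=\sigma$ and $q=\Delta_b$ now yields
\[
\sigma<\sigma^{1-1/\kappa}(30\ell+23)+66\,n\ell\le\sigma/2+\sigma/2,
\]
a contradiction.
\end{proof}

\section{Other Approaches}\label{sec:other}

\subsection{Non-Split Primes in Number Fields}

Consider the least prime that does not split completely in a number field $K$ of degree $d$. Vaaler and Voloch \cite{VV00}, Li \cite{Li12} and Zaman \cite{Zam18} bounded it by powers of $D_K^{1/(d-1)}$; see \cite{CLZ25} for other splitting types. Under GRH, Ankeny \cite{Ank52} for $d=2$ and Murty \cite{Mur94} for Galois fields obtained $O((\log\rd_K)^2)$. Frei, Sofos and Widmer \cite{FSW26} derive an effective Chebotarev theorem from a zero-free half-plane.

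Two things separate these results from our problem. First, a polynomial may split modulo a prime that does not split in $K$. Second, $\rd_K$ is not bounded in terms of the height, as the polynomials $w^n-2$ show. The second point is the serious one, and it is the subject of Section~\ref{sec:large}. The first is handled by inserting Lemma~\ref{lem:disc} into the standard argument, which we carry out with a kernel of the type used in \cite{LMO79}.

\begin{prop}\label{prop:analytic}
Let $\kappa$ be admissible. Let $F\in\Z[w]$ be primitive and irreducible of degree $d\ge2$, let $K=\Q[w]/(F)$, and let $q$ be a positive multiple of the leading coefficient of $F$. If $X\ge3000^2$ and $F$ splits modulo all primes $p\le X$ with $p\nmid q$, then
\[
X<X^{1-1/\kappa}(15\log\rd_K+23)+6\log q+12\cL(F).
\]
\end{prop}

\begin{proof}
Let $W(t)\coloneqq\max\{0,1-|1+\log t|\}$. This function is supported on $[e^{-2},1]$, takes values in $[0,1]$, and has Mellin transform $\widetilde W(s)=((1-e^{-s})/s)^2$. The explicit formula reads
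\[
\Sigma\coloneqq\sum_{\mathfrak p}\sum_{j\ge1}(\log N\mathfrak p)\,W(N\mathfrak p^j/X)=\widetilde W(1)X-\sum_\rho\widetilde W(\rho)X^\rho ,
\]
where $\mathfrak p$ runs over the primes of $K$ and $\rho$ over all zeros of $\zeta_K$, with multiplicity. Here $\widetilde W(1)=0.3995\ldots$

The trivial zeros are real, so $\widetilde W(\rho)X^\rho>0$ for them and they may be dropped in an upper bound. For a non-trivial zero,
\[
|\widetilde W(\rho)|\le\min\{1,4/|\rho|^2\}\le5\re\frac1{2-\rho}.
\]
The Hadamard factorization of $\zeta_K$ \cite[Thm.~5.6]{IK04} gives, for the sum over non-trivial zeros,
\[
\sum_\rho\re\frac1{2-\rho}=\frac12\log D_K+\frac32+\frac{\gamma_K'}{\gamma_K}(2)+\frac{\zeta_K'}{\zeta_K}(2)\le\frac12\log D_K+\frac32 .
\]
Here $\gamma_K$ is the product of the factors $\pi^{-s/2}\Gamma(s/2)$ and $(2\pi)^{-s}\Gamma(s)$ at the infinite places, and both logarithmic derivatives are negative. Therefore
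\begin{equation}\label{eq:upper}
\Sigma\le0.4X+X^{1-1/\kappa}(2.5\log D_K+7.5).
\end{equation}

For a lower bound let $p\le X$, $p\nmid q$. If $F$ has $z$ distinct roots modulo $p$, at least $d-2(d-z)$ of them are simple. By Hensel's Lemma and Lemma~\ref{lem:disc}, $K$ has at least $d-2v_p(\disc F)$ primes of norm $p$. Partial summation and \eqref{eq:RS} give
\[
\sum_p(\log p)\,W(p/X)\ge\widetilde W(1)X-\int_{X/e^2}^X\frac{dt}{2\log t}\ge0.368X .
\]
With \eqref{eq:Mahler} we obtain $\Sigma\ge d\,(0.368X-\log q-2\cL(F))$. Compare this with \eqref{eq:upper}, divide by $d\ge2$, and multiply by $6$.
\end{proof}

\subsection{Binomial Coefficients}

The proofs in \cite{CC85,FP25} use that binomial coefficients of $p$-adic integers are $p$-adic integers. We keep this ingredient, but replace Hermite--Pad\'e approximation by a Vandermonde determinant, in the spirit of \cite{VV00,BZ01}.

\begin{proof}[Proof of Theorem~\ref{thm:binom}]
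Suppose that $R$ splits modulo the stated primes and has a primitive irreducible factor $F$ of degree $d\ge2$. Let $\alpha_1,\dots,\alpha_d$ be its roots and $0<r\le r_n$ its leading coefficient. Put
\[
J\coloneqq\lceil4\delta\sqrt{r_n}\rceil,\qquad I\coloneqq\lceil BJ\rceil,\qquad N\coloneqq IJ\le30\,Br_n\delta^2,\qquad\nu\coloneqq\tbinom N2 .
\]
Let $\xi_0,\dots,\xi_{N-1}$ be the polynomials $i+jw$ with $0\le i<I$ and $0\le j<J$, and set
\[
V(w)\coloneqq\det\Bigl(\tbinom{\xi_t}s\Bigr)_{0\le s,t<N}=\frac1G\prod_{s<t}(\xi_t-\xi_s),\qquad G\coloneqq\prod_{s<N}s!\,.
\]
The rational number $\Pi\coloneqq r^\nu\prod_iV(\alpha_i)$ is non-zero because the $\alpha_i$ are irrational. Moreover $G^d\Pi\in\Z$, since $GV\in\Z[w]$ has degree at most $\nu$.

If $p<N$ and $p\nmid\Delta_R$, then $p\nmid r_n$ and $F$ has $d$ distinct roots in $\F_p$. So all $\alpha_i$ lie in $\Z_p$, and $\Pi\in\Z_p$. No prime $p\ge N$ divides $G$, and $v_p(G)\le\nu/(p-1)$ for all $p$. Thus $|\Pi|\ge\delta^{-\nu d}$.

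On the other hand, the mean of $|\xi_t(\alpha_i)-\xi_s(\alpha_i)|^2$ over $s<t$ is
\[
\frac N{N-1}\cdot\frac{I^2-1+(J^2-1)|\alpha_i|^2}6\le\frac49I^2 .
\]
So $|\Pi|\le r^\nu(2I/3)^{\nu d}G^{-d}$, and therefore $G^{1/\nu}\le\frac23I\delta\sqrt{r_n}$. But $s!\ge((s+1)/e)^s$, and the inequality between weighted geometric and harmonic means gives
\[
eG^{1/\nu}\ge\prod_{s<N}(s+1)^{s/\nu}\ge\nu\Big/\sum_{s<N}\frac s{s+1}\ge\frac N2 .
\]
Hence $J\le\frac{4e}3\delta\sqrt{r_n}<4\delta\sqrt{r_n}$, a contradiction.
\end{proof}

\section{Polynomials of Large Degree}\label{sec:large}

In this section we prove Theorem~\ref{thm:key}. The argument has three steps, and it works with the reversed polynomial $f$ of $R$.

Modulo each $p\in S$, the polynomial $f$ satisfies a first-order differential equation of degree at most $p$. If the product of these primes is much larger than $H$, the box principle produces a differential equation that $f$ satisfies over $\Z$ to high order. This step follows an idea of Perelli and Zannier \cite{PZ84} on sequences that are recurrent modulo primes.

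A power series with bounded integer coefficients that satisfies a linear differential equation is rational, by the theorem of P\'olya and Carlson \cite{Car21}. In the second step we prove a finite substitute for this fact. It gives a polynomial $Q$ with coefficients $0,\pm1$ such that $Qf$ has a long run of zero coefficients.

Finally we look at the first non-zero coefficient after this gap. It is not much larger than $H$. Yet the logarithmic derivative argument of Stothers and Mason \cite{Sto81,Mas84} shows that nearly all primes of $S$ divide it.

\medskip
We fix the notation. Let $f(w)\coloneqq w^nR(1/w)$. It has degree $n\ge X^8$, height at most $H$ and constant term $r_n$. For $p\in S$ there are integers $e_a\ge0$ with
\begin{equation}\label{eq:split}
f\equiv r_n\prod_{a\in\F_p^\times}(1-aw)^{e_a}\pmod p .
\end{equation}
Let $P\coloneqq\prod_{p\in S}p$ and assume, for a contradiction, that
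\begin{equation}\label{eq:assume}
\log P>\log H+10\sqrt{X\log X}.
\end{equation}
As $\log P<1.02X$, we have $\log H<1.02X$ and $X/\log X>96$, hence $X>600$. Put
\[
k\coloneqq\Bigl\lceil\tfrac13\sqrt{X/\log X}\Bigr\rceil,\quad m\coloneqq kX,\quad J\coloneqq3mX,\quad U\coloneqq2mJ,\quad T\coloneqq2UX=12k^2X^4 .
\]
The ratio $k/\sqrt{X/\log X}$ lies in $[\frac13,0.44]$. It follows that
\begin{equation}\label{eq:sizes}
k\le\sqrt X/5,\qquad T\le X^5,\qquad3TH\le e^{1.1X}.
\end{equation}
It also follows that $8k\log X+2.04X/k\le(3.52+6.12)\sqrt{X\log X}$, so \eqref{eq:assume} gives
\begin{equation}\label{eq:small}
X^{8k}P^{2/k}H<P .
\end{equation}
Throughout, $\partial\coloneqq w\frac d{dw}$.

\subsection{An Approximate Differential Equation}

\begin{lem}\label{lem:ode}
There are $Q_0,\dots,Q_{k-1}\in\Z[w]$ of degree less than $m$, not all zero, such that $L_t\coloneqq\sum_jt^jQ_j$ satisfies
\[
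[w^N](L_Nf)=0\qquad\text{for all integers }1\le N\le X^8 .
\]
\end{lem}

\begin{proof}
Note that $[w^N](L_Nf)$ is the coefficient of $w^N$ in $g\coloneqq\sum_j\partial^j(Q_jf)$. Let $p\in S$ and $\varpi\coloneqq1-w^{p-1}$. By \eqref{eq:split}, $\varpi\,\partial f/f$ is modulo $p$ a polynomial of degree at most $p-1$. By induction on $j$, the reduction of $\partial^j(Q_jf)$ is $f\varpi^{-j}$ times a polynomial of degree less than $m+j(p-1)$. So the reduction of $g$ lies in a fixed $\F_p$-vector space of dimension $m+(k-1)(p-1)\le2m$. Consequently $g\bmod P$ takes at most $P^{2m}$ values as the $Q_j$ vary.

There are more than $P^{2m}$ tuples $(Q_j)$ with all $km$ coefficients in $[0,P^{2/k}]$. The difference of two suitable ones is a non-zero tuple of height at most $P^{2/k}$ with $g\equiv0\pmod P$. For $1\le N\le X^8$,
\[
|[w^N]g|\le kmN^{k-1}P^{2/k}H\le X^{8k}P^{2/k}H<P
\]
by \eqref{eq:small}, so this coefficient is zero.
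\end{proof}

\subsection{From the Differential Equation to a Gap}

Choose a real number $t_0\in[\frac13X^8,\frac23X^8]$ at which $\|L_t\|_1$ is maximal on this interval, and expand
\[
\frac{L_t}{\|L_{t_0}\|_1}=\sum_{j=0}^{k-1}(t-t_0)^jE_j,\qquad E\coloneqq E_0 .
\]
The $E_j\in\R[w]$ have degree less than $m$, and $\|E\|_1=1$. By Markov's inequality, a real polynomial of degree less than $k$ that is bounded by $1$ on an interval of length $\frac13X^8$ has derivative bounded there by $\eta\coloneqq6k^2/X^8$. Apply this repeatedly to the signed sums of the coefficients of $L_t/\|L_{t_0}\|_1$, viewed as polynomials in $t$. We get $\|E_j\|_1\le\eta^j$.

Put $\tau\coloneqq1/(e\sqrt m)$. By \eqref{eq:sizes} we have $720e^2k^5\le2X^{5/2}\le X^3$, that is,
\begin{equation}\label{eq:eta}
5T\eta\le\tau^2/2 .
\end{equation}
So near $t_0$ the recurrence of Lemma~\ref{lem:ode} is close to one with constant coefficients. The error becomes exponentially small when we pass to a power of $E$.

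\begin{lem}\label{lem:power}
For every integer $N$ with $|N-t_0|\le4T$ we have $|[w^N](E^Jf)|\le H\tau^J$.
\end{lem}

\begin{proof}
For a Laurent polynomial $\phi$, let $\lambda(\phi)$ be the constant term of $\phi f$. Then $|\lambda(\phi)|\le H\|\phi\|_1$. For $0\le i\le J$ let $\cV_i$ be the real span of the monomials $w^{-N'}$ with $N-(J-i)m\le N'\le N$. We prove by induction on $i$ that
\begin{equation}\label{eq:claim}
|\lambda(E^i\psi)|\le H\tau^i\|\psi\|_1\qquad(\psi\in\cV_i).
\end{equation}
The case $i=0$ is clear, and the case $i=J$, $\psi=w^{-N}$ is the lemma.

Let $\nabla\coloneqq-\partial-t_0$, so that $\nabla w^{-N'}=(N'-t_0)w^{-N'}$. All $N'$ that occur in $\cV_0$ satisfy $|N'-t_0|\le5T$ and hence lie in $[1,X^8]$. By Lemma~\ref{lem:ode} and linearity,
\begin{equation}\label{eq:relation}
\lambda(E\phi)=-\sum_{j\ge1}\lambda(E_j\nabla^j\phi)\qquad(\phi\in\cV_0).
\end{equation}
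For $1\le l<J$ and $\psi\in\cV_{l+1}$ we have $\nabla(E^l\psi)=E^{l-1}\psi^*$, where
\[
\psi^*\coloneqq E\nabla\psi-l(\partial E)\psi\in\cV_l,\qquad\|\psi^*\|_1\le\bigl(4T+(J-l-1)m+lm\bigr)\|\psi\|_1\le5T\|\psi\|_1 .
\]
Also, $\nabla$ maps $\cV_1$ to itself with norm at most $5T$.

Now let $i\ge1$ and $\psi\in\cV_i$. By the preceding remarks and \eqref{eq:eta}, for $j\ge1$ we can write
\[
E_j\nabla^j(E^{i-1}\psi)=E^{l_j}\psi_j,\qquad l_j\coloneqq\max\{i-1-j,0\},
\]
with $\psi_j\in\cV_{l_j}$ and $\|\psi_j\|_1\le(5T\eta)^j\|\psi\|_1\le2^{-j}\tau^{2j}\|\psi\|_1$. Apply \eqref{eq:relation} to $\phi=E^{i-1}\psi$ and use the induction hypothesis for $l_j<i$. Since $2j+l_j\ge i$,
\[
|\lambda(E^i\psi)|\le H\|\psi\|_1\sum_{j\ge1}2^{-j}\tau^{2j+l_j}\le H\tau^i\|\psi\|_1 .\qedhere
\]
\end{proof}

Integrality turns this approximate recurrence into an exact one.

\begin{lem}\label{lem:rank}
There is a non-zero $G\in\R[w]$ of degree less than $U$ such that $[w^N](Gf)=0$ for all integers $N$ with $|N-t_0|\le3T$.
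\end{lem}

\begin{proof}
Consider the polynomials $\phi=E^J\psi(w^m)$ with $\psi\in\R[w]$ and $\deg\psi<J$. They have degree less than $U$ and form a space $\mathcal W$ of dimension $J$. As $\deg E<m$, for $|w|=1$ we have
\[
\frac1m\sum_{\zeta^m=1}|E(\zeta w)|^2=\|E\|_2^2\ge\frac1m .
\]
By convexity, the mean of $|E(\zeta w)|^{2J}$ over $\zeta$ is at least $m^{-J}$. The factor $\psi(w^m)$ is invariant under $w\mapsto\zeta w$, so integration over the unit circle gives $\|\phi\|_2\ge m^{-J/2}\|\psi\|_2$. Since $mJ\le T$, Lemma~\ref{lem:power} now shows that, for $|N-t_0|\le3T$,
\[
|[w^N](\phi f)|\le H\tau^J\|\psi\|_1\le\sqrt J\,He^{-J}\|\phi\|_2 .
\]

Choose any $U$ such indices $N$, and consider the map $\phi\mapsto([w^N](\phi f))_N$ from the polynomials of degree less than $U$ to $\R^U$. Its matrix has integer entries bounded by $H$. Its Euclidean operator norm is at most $UH$, and on $\mathcal W$ it is at most $UHe^{-J}$. Apply Hadamard's inequality in an orthonormal basis that extends one of $\mathcal W$. By \eqref{eq:sizes}, the determinant has absolute value at most
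\[
(UH)^Ue^{-J^2}\le\exp(2.2\,mXJ-3\,mXJ)<1 .
\]
It is an integer, so it vanishes. Thus the linear conditions on $G$ have rank less than $U$.
\end{proof}

We have no control over the size of $G$. We therefore replace it by a longer polynomial with small coefficients.

\begin{lem}\label{lem:gap}
There are $Q,A\in\Z[w]$ and integers $c$ and $N$ such that
\[
Qf=A+cw^N+O(w^{N+1}),\qquad A(0)=\pm r_n,\qquad0<|c|\le X^5H,
\]
and such that $Z\coloneqq\deg A+\deg Q+X$ satisfies $Z<N$ and $Z\le X^8$.
\end{lem}

\begin{proof}
Let $N_1\coloneqq\lfloor t_0\rfloor$. There are $2^T=4^{UX}$ polynomials of degree less than $T$ with coefficients in $\{0,1\}$. After multiplication by $f$, their $U$ coefficients with index in $[N_1-U,N_1)$ take at most $(3TH)^U\le e^{1.1UX}<4^{UX}$ values. Taking a difference, we find $Q\ne0$ of degree less than $T$, with coefficients in $\{0,\pm1\}$, such that these $U$ coefficients of $Qf$ vanish.

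By Lemma~\ref{lem:rank}, $[w^j](G\cdot Qf)=0$ for $t_0-2T\le j\le t_0+3T$. Let $w^v$ be the lowest monomial of $G$. For $N_1\le i<N_1+2T$, the equation with $j=i+v$ expresses $[w^i](Qf)$ linearly in the preceding $U$ coefficients of $Qf$. By induction, $[w^i](Qf)=0$ for all these $i$.

Divide $Q$ by a power of $w$ so that $Q(0)=\pm1$. This moves the run of $2T$ zeros down by less than $T$ places. Let $A$ be the part of $Qf$ below the run. Then $A(0)=\pm r_n$ and $\deg A<\frac23X^8$, so $Z\le\deg A+2T\le X^8$. Since $\deg(Qf)\ge n\ge X^8$, there is a first non-zero term $cw^N$ above the run. It satisfies $N>\deg A+2T\ge Z$ and $|c|\le TH\le X^5H$.
\end{proof}

\subsection{The First Coefficient After the Gap}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take $Q,A,c,N,Z$ from Lemma~\ref{lem:gap}. Let $S'$ be the set of $p\in S$ that do not divide $c$, and let $p\in S'$. As $p\nmid A(0)$, we may form $\Phi\coloneqq Qf/A\in\F_p(w)$, and $\Phi-1$ vanishes at $0$ to order exactly $N$. By \eqref{eq:split}, $\Phi$ has at most $Z$ distinct zeros and poles in $\overline{\F}_p$.

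Since $\Phi$ is not constant, we can write $\Phi=\Psi^{p^s}$ with $\Psi\in\F_p(w)$ and $\Psi'\ne0$. Then $\Psi-1$ vanishes at $0$ to order $N/p^s$. The non-zero rational function $\Psi'/\Psi$ has at most $Z$ poles, all simple, and it vanishes at infinity. Its numerator therefore has degree less than $Z$. It vanishes at $0$ to order at least $N/p^s-1$. Hence
\[
p^s\mid N\qquad\text{and}\qquad p^s\ge N/Z>1 .
\]

In particular every prime of $S'$ divides $N$. If $S'$ contains two primes, then $N$ is divisible by two coprime numbers that are at least $N/Z$, which forces $N\le Z^2$. If it contains at most one, the product of its elements is at most $X$. In both cases $\prod_{p\in S'}p\le Z^2$, and so
\[
P\le|c|Z^2\le X^{21}H .
\]
This contradicts \eqref{eq:assume}, because $21\log X<10\sqrt{X\log X}$ for $X>600$.
\end{proof}

\section{Bounds on the Number of Primes}\label{sec:bounds}

\subsection{The Degree-Free Bound}

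\begin{proof}[Proof of Theorem~\ref{thm:free}]
After removing a power of $w$ we may assume $R(0)\ne0$. Suppose that $R$ splits modulo all primes $p\le\sigma$, $p\nmid r_n$. Put $Y\coloneqq\lceil3\log H\rceil+10^5\le\sigma$. If $n\ge Y^8$, then Theorem~\ref{thm:key} and \eqref{eq:RS} give
\[
0.95Y\le\theta(Y)\le\log|r_n|+\log H+10\sqrt{Y\log Y}\le0.67Y+0.11Y,
\]
which is false. So $n+1\le Y^8$.

Suppose that $R$ has a primitive irreducible factor $F$ of degree at least $2$. By \eqref{eq:Landau},
\[
\cL(F)\le2\log(n+1)+2\log H\le16\log Y+2\log H\le2.001\log H+185 .
\]
Apply Proposition~\ref{prop:analytic} with $X=\sigma$ and $q=|r_n|$, and divide by $\sigma^{1-1/\kappa}\ge3000$. With \eqref{eq:Mahler} we obtain
\[
\sigma^{1/\kappa}<15.004\,\cL(F)+23+0.002\log H<31\log H+3000,
\]
contrary to the definition of $\sigma$.
\end{proof}

The first half of this proof leaves only finitely many polynomials for each $H$. So the existence of a bound depending on $H$ alone does not rely on a zero-free half-plane.

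\subsection{The Optimal Bound}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume $\varepsilon<1$. Asymptotic notation refers to $H\to\infty$, and implied constants may depend on $\varepsilon$.

\emph{The upper bound in (1).} Put $X\coloneqq\lfloor(2+\varepsilon)\log H\rfloor$. Let $R$ be primitive of degree $n$ and height at most $H$, with $R(0)\ne0$, and suppose that it splits modulo all $p\le X$. We show that $n=O(\log H)$ for large $H$, which suffices.

If $n\ge X^8$, Theorem~\ref{thm:key} gives $\theta(X)\le2\log H+o(X)$, contradicting \eqref{eq:RS}. So $n<X^8$, and $\log M(R)\le(1+o(1))\log H$ by \eqref{eq:Landau}.

Let $\mu\coloneqq\varepsilon/10$. We claim that $R$ has no irreducible factor $F$ of degree $d\ge2$ with $\log M(F)\le\mu d/4$. Suppose it has one. If $\mu d\ge X$, then \eqref{eq:disc} with $Y=X$ gives
\[
(1-\mu-o(1))(2+\varepsilon)\log H\le\cL(F)\le(2+o(1))\log H,
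\]
which is false. If $\mu d<X$, then \eqref{eq:disc} with $Y=\mu d$ gives
\[
(1-\mu-1/d)\,\theta(\mu d)\le\log d+\mu d/2 .
\]
This bounds $d$, and hence $M(F)$, in terms of $\varepsilon$. So $F$ belongs to a finite set that depends only on $\varepsilon$. By Theorem~\ref{thm:Kronecker}, for large $X$ no member of this set splits modulo all $p\le X$. The claim follows.

Write $R=(w-1)^a(w+1)^bR_1$ with $R_1(\pm1)\ne0$. The linear factors of $R_1$ have Mahler measure at least $2$. Together with the claim this gives
\[
\deg R_1\le\frac4\mu\log M(R)=O(\log H).
\]
The claim also shows that $w^2+1$ does not divide $R_1$. So $R_1(\sqrt{-1})$ is a non-zero Gaussian integer, and
\[
2^{(a+b)/2}\le|R(\sqrt{-1})|\le(n+1)H\le X^8H .
\]
Thus $a+b=O(\log H)$, and $n=O(\log H)$.

\emph{The lower bound in (1).} Put $X\coloneqq(2-\varepsilon)\log H$. For large $H$ we have $H<e^{\theta(X)}\le H^{2-\varepsilon/2}$. Let $P_1$ be the largest number of the form $\prod_{p\le t}p$ that does not exceed $H$, and let $P_2\coloneqq e^{\theta(X)}/P_1$. Then $P_1>H/X$, and so $1<P_2\le H$. The polynomial $P_1w^n-P_2$ is primitive, and irreducible by Eisenstein's criterion. Modulo every $p\le X$ it is a monomial, so it splits.

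\emph{Part (2).} We use the usual box principle for pseudosquares. Put $X\coloneqq\frac15\log H\log\log H$. Then $2^{\pi(X)}=H^{(\log2)/5+o(1)}$ and $(\log2)/5<0.14$. So there are two distinct primes $q_1,q_2\in(X,H^{0.15}]$ with the same Legendre symbols modulo all odd primes $p\le X$. The polynomial $(w-1)^{n-2}(w^2-q_1q_2)$ splits modulo all $p\le X$, but not over $\Q$. Its height is at most $2^nH^{0.3}\le H$.
\end{proof}

\section{Algorithm and Complexity}\label{sec:algo}

The algorithm of \cite[\S5]{FP25} decides algebraicity for \eqref{eq:deq} by computing $p$-curvatures for all $p\nmid\Delta_b$ up to a bound. Its complexity there is $\tilde O(H^{12n-6}n^{12n}3^{-3n})$. With $\kappa=8$, Theorem~\ref{thm:pcurv} allows the bound
\[
\sigma=O\bigl(n\log(2nH)+(\log2H)^8\bigr),
\]
which can be written down without computing the resultant $R$. A single $p$-curvature can be computed in time polynomial in $n$, $\log p$ and $\log H$ \cite{BS09}. So the algorithm now runs in time polynomial in $n$ and $\log H$. The constants are large, and finding the rational roots of $R$ remains the faster way to certify algebraicity.

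For $(\log H)^7\le n\le H$ the bound is $O(n\log H)$. No smaller order is possible, because $\Delta_b$ may absorb all small primes.

\begin{prop}\label{prop:lower}
There is an absolute constant $c_0>0$ with the following property. For all $n\ge3$ and $H\ge32$ there are $a,b$ as in Theorem~\ref{thm:pcurv} such that $y'=(a/b)y$ has transcendental solutions and every prime $p\le c_0n\log H$ divides $\Delta_b$.
\end{prop}

\begin{proof}
Let $t\coloneqq\lfloor\sqrt{H/8}\rfloor\ge2$ and $X\coloneqq c_0n\log H$. By \eqref{eq:RS}, for small $c_0$ the product $P$ of the odd primes up to $X$ is at most $t^{n-1}$. Choose $0\le j<P$ with $t^{n-1}+4j+2\equiv0\pmod P$. Expanding $j$ in base $t$, write $j=h(t)$, where $h$ has degree at most $n-2$ and coefficients in $[0,t)$.

The polynomial $g\coloneqq x^{n-1}+4h(x)+2$ is irreducible by Eisenstein's criterion. Hence $b\coloneqq(x-t)g$ is square-free, and its height is at most $4t(t+1)\le H$. It has a multiple root modulo every prime dividing $2P$, so these primes divide $\Delta_b$. At a root $\beta$ of $g$, the residues of $x/b$ and $1/b$ have the irrational ratio $\beta$. So one of them is irrational, and by Proposition~\ref{prop:Honda} we may take $a=x$ or $a=1$.
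\end{proof}

\end{document}
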